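# The derived Hall algebra of an arbitrary graded quiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller, Yang and Zhou computed the Hall algebra of the triangulated category generated by a spherical object. This is the derived category of nilpotent modules over a graded quiver with one loop. We give generators and relations for the whole derived Hall algebra of every finite graded quiver, including all wild ones. More generally, we treat triangulated categories with a universal coefficient sequence over a hereditary length category. The relations are quantum Borcherds–Serre relations with explicit lower-order terms. We also determine exactly when the shifted simple objects generate, and prove invariance under reversal of arrows.

## 1. Introduction

Let $k=\mathbb F_q$. A *graded quiver* is a finite quiver $Q$ in which each arrow $a$ has a degree $|a|\in\mathbb Z$. Loops, multiple arrows and oriented cycles are allowed. View $kQ$ as a dg algebra with zero differential. Let $\mathcal D_{fd}(Q)$ be the derived category of dg modules with finite-dimensional total cohomology. Let $\mathcal D_{nil}(Q)$ be its thick subcategory generated by the vertex simples $S_v$. The *winding number* of a closed walk in $Q$ is the sum of the degrees of its arrows, counted with signs according to direction.

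### Previous results

* For ungraded quivers, Toën [T, Prop. 7.1] described the derived Hall algebra in terms of the Ringel–Hall algebra. Hernandez and Leclerc [HL] gave a Serre-type presentation in Dynkin type.
* If $Q$ is one loop of degree $1-d$, with $d\ne0$, then $\mathcal D_{nil}(Q)$ is the category generated by a $d$-spherical object. Its Hall algebra is the subject of the main theorems of Keller–Yang–Zhou [KYZ, Thms. 5.1, 7.1].
* Cooper and Samuelson [CS] treated Fukaya categories of annuli with at least two marked intervals on each boundary component. Bobiński and Schmude [BS] treated one-cycle gentle algebras of infinite global dimension.
* The most general Serre presentation I know is due to Chen and Yang [CY2, Thm. 1.1] (September 2026). Using twisted root categories [CY1], they treat perfect derived categories of graded gentle one-cycle algebras whose integral invariant is not $0$ or $\pm1$. In our terms, the underlying graph of $Q$ is a cycle of winding number $w$ with $|w|\geq2$.

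### What is new

Theorem 2.2 presents the Hall algebras of $\mathcal D_{fd}(Q)$ and $\mathcal D_{nil}(Q)$ for **every** graded quiver $Q$. It also presents the subalgebra generated by the shifted simples. The one-loop theorem of [KYZ] is a special case. So are all cycles, including the winding numbers $0,\pm1$ excluded in [CY2].

The theorem holds for an axiomatically defined class of triangulated categories and needs no dg enhancement. Section 7 gives three consequences:

* the shifted simples generate precisely for Dynkin quivers and cycles of nonzero winding number;
* the twisted Hall algebra is unchanged when arrows are reversed and their degrees negated;
* the Hall algebra is determined for any object whose graded endomorphism algebra is the cohomology of a wedge of odd-dimensional spheres.

The theorem does not cover the Calabi–Yau categories of quivers with arrows. Nor does it cover the categories in [BS, CY2] whose objects have cohomology of infinite length.

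### Method

We write the derived Hall product as a filtered deformation of a twisted Ringel–Hall product. The formula has precursors in [T] and, for periodic categories, in [Z]. The associated graded algebra is described by the theorem of Sevenhant and Van den Bergh [SV]. The idea of reading off deformed Serre relations from a star product comes from the work of Kolb and Yakimov [KY] on quantum symmetric pairs.

## 2. The main theorem

### 2.1. Hereditary cohomology

Let $\mathcal A$ be an essentially small, $k$-linear, hereditary abelian category. Assume that all objects have finite length and that all spaces $\operatorname{Hom}$ and $\operatorname{Ext}^1$ are finite-dimensional. Let $\sigma$ be a $k$-linear autoequivalence such that

**(A)** for all $M,N$, we have $\operatorname{Hom}(M,\sigma^{-r}N)=\operatorname{Ext}^1(M,\sigma^{-r}N)=0$ for $r\gg0$.

Let $\mathcal T$ be a $k$-linear triangulated category. For $f:X\to\Sigma Y$, write $Y\to Z_f\to X\xrightarrow{f}\Sigma Y$ for a triangle containing $f$.

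**Definition 2.1.** A *hereditary cohomology* on $\mathcal T$ is a homological functor $F:\mathcal T\to\mathcal A$, with $F\Sigma\cong\sigma F$, such that:

**(T1)** $F$ is full and essentially surjective.

**(T2)** For all $X,Y$, the map
$$e:\{f\in\mathcal T(X,\Sigma Y):Ff=0\}\longrightarrow\operatorname{Ext}^1(FX,FY),$$
which sends $f$ to the class of $0\to FY\to FZ_f\to FX\to0$, is an isomorphism of groups.

Section 3 shows that $\mathcal D_{fd}(Q)$ and $\mathcal D_{nil}(Q)$ have hereditary cohomology.

Fix such an $F$. If $FX=0$, then $\mathrm{id}_X=0$ by (T2). Taking cones, we see that $F$ reflects isomorphisms. Together with (T1), this shows that $F$ is bijective on isomorphism classes and that $\mathcal T$ is Krull–Schmidt. For $M=FX$ and $N=FY$,
$$|\mathcal T(X,\Sigma^rY)|=|\operatorname{Hom}(M,\sigma^rN)|\,|\operatorname{Ext}^1(M,\sigma^{r-1}N)|.\tag{1}$$

By (A), the derived Hall algebra $(\mathcal H(\mathcal T),*)$ over $\mathbb Q$ is therefore defined [T, XX1]. We use the basis $[X]$ and the order of multiplication of [KYZ]. Put
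$$u_X=|\operatorname{Aut}X|\prod_{r>0}|\mathcal T(X,\Sigma^{-r}X)|^{(-1)^r}\,[X].$$
The derived Riedtmann–Peng formula [XX2] says that
$$u_X*u_Y=\prod_{r\ge0}|\mathcal T(X,\Sigma^{-r}Y)|^{(-1)^{r+1}}\sum_{f\in\mathcal T(X,\Sigma Y)}u_{Z_f}.\tag{2}$$

### 2.2. Bilinear forms

On $K=K_0(\mathcal A)$ we have the Euler form $\langle M,N\rangle=\dim\operatorname{Hom}(M,N)-\dim\operatorname{Ext}^1(M,N)$ and its symmetrization $(\alpha,\gamma)=\langle\alpha,\gamma\rangle+\langle\gamma,\alpha\rangle$. Define
$$\beta(\alpha,\gamma)=\sum_{r\ge1}(-1)^{r+1}\langle\alpha,\sigma^{-r}\gamma\rangle,\qquad
\theta(\alpha,\gamma)=\beta(\alpha,\gamma)-\beta(\gamma,\alpha)-\langle\alpha,\gamma\rangle.$$
Up to sign, $\beta$ is an orbital Euler form in the sense of [CY2]. All these forms are $\sigma$-invariant. Telescoping gives
$$\beta(\alpha,\gamma+\sigma\gamma)=\langle\alpha,\gamma\rangle=\beta(\alpha+\sigma^{-1}\alpha,\gamma).\tag{3}$$
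It follows that
$$\theta(\alpha,\gamma)+\theta(\gamma,\alpha)=-(\alpha,\gamma),\qquad
\theta(\alpha,\sigma^{-1}\alpha)=\theta(\alpha,\alpha)=-\langle\alpha,\alpha\rangle.\tag{4}$$
When we apply these forms to homogeneous elements of a $K$-graded space, we mean their degrees.

### 2.3. Generators

The Ringel–Hall algebra $H=\bigoplus_\gamma H_\gamma$ of $\mathcal A$ has a $\mathbb Q$-basis $u_M$ indexed by isomorphism classes. Each $H_\gamma$ is finite-dimensional. Its product, coproduct and positive definite inner product are
$$u_Mu_N=\frac1{|\operatorname{Hom}(M,N)|}\sum_{\xi\in\operatorname{Ext}^1(M,N)}u_{E_\xi},\qquad
\Delta u_L=\sum_{N\subseteq L}u_N\otimes u_{L/N},$$
$$(u_M\mid u_N)=\delta_{MN}|\operatorname{Aut}M|,$$
where $E_\xi$ is the middle term of $\xi$. We use two classical facts [G], [S, Lecture 1]. Riedtmann's formula says that
$$(ab\mid c)=(b\otimes a\mid\Delta c).\tag{5}$$
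Green's theorem says that $\Delta$ is multiplicative when $H\otimes H$ has the product
$$(a\otimes b)(c\otimes d)=q^{-\langle b,c\rangle}ac\otimes bd.\tag{6}$$

We identify $\mathcal H(\mathcal T)$ with $H$ **as a vector space** by $u_X=u_{FX}$. In this space, juxtaposition denotes the Ringel–Hall product and $*$ the derived product.

For $\gamma\ne0$, let $P_\gamma\subseteq H_\gamma$ be the space of primitive (or *cuspidal*) elements, those with $\Delta p=p\otimes1+1\otimes p$. By (5), $P_\gamma$ is the orthogonal complement of the *decomposable* elements, that is, of the span of products of two elements of nonzero degree. Hence the $P_\gamma$ generate $H$.

By (A), no simple object is $\sigma$-periodic. So $\sigma^{\mathbb Z}$ acts freely on the classes of nonzero objects in $K$. We may therefore choose a homogeneous orthogonal basis $(p_i)_{i\in I}$ of $\bigoplus P_\gamma$ and a free action of $\sigma^{\mathbb Z}$ on $I$ with $\sigma p_i=p_{\sigma i}$. Put
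$$\alpha_i=\deg p_i,\qquad\lambda_{ij}=q^{\theta(\alpha_i,\alpha_j)},\qquad c_i=q^{-\beta(\alpha_i,\alpha_i)}(p_i\mid p_i).$$
Then $c_{\sigma i}=c_i\neq0$.

Let $I_0\subseteq I$ consist of the indices $i$ for which $\alpha_i$ is the class of a simple object $S=FX$. For these we take $p_i=[X]$. By (1), $u_X=|\operatorname{Aut}S|\,q^{-\beta(S,S)}[X]$, so
$$c_i=q^{\beta(S,S)}/|\operatorname{Aut}S|\qquad(i\in I_0).\tag{7}$$

Call $i$ *real* if $i\in I_0$ and $\operatorname{Ext}^1(S,S)=0$. Otherwise call it *imaginary*. For real $i$ and any $j\ne i$, put
$$n_{ij}=1-(\alpha_i,\alpha_j)/\langle\alpha_i,\alpha_i\rangle.$$
This is a positive integer by Lemma 5.1. We write $\binom nr_t$ for the Gaussian binomial coefficient, with $\binom21_t=1+t$.

### 2.4. Statement

For $J\subseteq I$, let $B_J$ be the $\mathbb Q$-algebra with generators $x_j$ ($j\in J$) and the following relations, for distinct $i,j\in J$.

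**(R1)** If $(\alpha_i,\alpha_j)=0$, then
$$x_ix_j-\lambda_{ij}x_jx_i=c_i\,(\delta_{j,\sigma^{-1}i}-\lambda_{ij}\delta_{j,\sigma i}).$$

**(R2)** If $i$ is real, $n=n_{ij}$ and $t=q^{-\langle\alpha_i,\alpha_i\rangle}$, then
$$\sum_{r=0}^n(-\lambda_{ij})^r\,t^{r(r-1)/2}\binom nr_t\,x_i^{n-r}x_jx_i^r=
\begin{cases}
c_i\prod_{r=2}^n(1-t^r)\;x_i^{n-1},&j=\sigma^{-1}i,\\[3pt]
-c_i\,t^{-1}\prod_{r=2}^n(1-t^{-r})\;x_i^{n-1},&j=\sigma i,\\[3pt]
0,&\text{otherwise.}
\end{cases}$$

Let $H_J$ be the subalgebra of the Ringel–Hall algebra generated by the $p_j$ with $j\in J$.

**Theorem 2.2.** *Let $\mathcal T$ have hereditary cohomology. For every $J\subseteq I$, the assignment $x_j\mapsto p_j$ defines an injective algebra homomorphism $B_J\to\mathcal H(\mathcal T)$ whose image is the subspace $H_J$. In particular:*

1. *$\mathcal H(\mathcal T)\cong B_I$, and no generator can be omitted.*
2. *The subalgebra generated by the $[X]$ with $FX$ simple is $B_{I_0}$.*

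**Remark 2.3.** Dividing every second generator in each $\sigma$-orbit by $c_i$ makes all $c_i$ equal to $1$. So $\mathcal H(\mathcal T)$ depends only on $K$, $\sigma$, the Euler form, $q$, and the numbers $\dim P_\gamma$. For quivers, these numbers are studied in [SV, BoS].

## 3. Graded quivers have hereditary cohomology

**Proposition 3.1.** *Let $\mathcal C$ be a $k$-linear triangulated category with coproducts and a compact generator $G$. Suppose that its graded endomorphism algebra $A$ is graded hereditary. Then*
$$F=\bigoplus_r\mathcal C(G,\Sigma^r-):\mathcal C\to\operatorname{Grmod}A$$
*satisfies (T1) and (T2).*

*Proof.* Property (T1) is [KYZ, Thm. 3.1]. Its proof gives, for each $X$, a triangle
$$G_1\to G_0\to X\xrightarrow{w}\Sigma G_1$$
such that $0\to FG_1\to FG_0\to FX\to0$ is a projective resolution, and $F$ is bijective on morphisms with source $G_0$ or $G_1$.

Thus $f:X\to\Sigma Y$ satisfies $Ff=0$ if and only if it vanishes on $G_0$. Equivalently, $f=\Sigma h\circ w$ for some $h:G_1\to Y$, and $h$ is unique up to maps factoring through $G_1\to G_0$. The group of these $f$ is therefore
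$$\operatorname{coker}\bigl(\operatorname{Hom}(FG_0,FY)\to\operatorname{Hom}(FG_1,FY)\bigr)=\operatorname{Ext}^1(FX,FY).$$
Complete $h$ and $\mathrm{id}_X$ to a morphism of triangles. Applying $F$ shows that $e(f)$ is the pushout of the resolution along $Fh$. So this isomorphism is $e$. ∎

Take $\mathcal C=\mathcal D(kQ)$ and $G=kQ$, so that $F$ is total cohomology. Graded $kQ$-modules are representations of the covering quiver $\widetilde Q$. It has vertices $(v,m)\in Q_0\times\mathbb Z$, and an arrow $(v,m)\to(w,m+|a|)$ for each $a:v\to w$ and each $m$. Hence $kQ$ is graded hereditary. The shift acts by $\sigma(v,m)=(v,m-1)$.

Let $\mathcal A$ be the category of finite-dimensional representations of $\widetilde Q$, or its subcategory of nilpotent ones. Both are Serre subcategories of a hereditary category. So $\operatorname{Ext}^1$ is right exact on them, and they are hereditary. Condition (A) holds because, for $|r|\gg0$, the supports of $M$ and $\sigma^rN$ are disjoint and not joined by an arrow.

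In the first case, $F^{-1}(\mathcal A)=\mathcal D_{fd}(Q)$. In the second case, $F^{-1}(\mathcal A)$ is thick and contains the $S_v$. It equals $\mathcal D_{nil}(Q)$ by induction on length: lift the inclusion of a simple subobject of $FX$ and take the cone. Thus **Theorem 2.2 applies to both categories for every $Q$.**

For $\mathcal D_{nil}(Q)$, the set $I_0$ is $Q_0\times\mathbb Z$, and $p_{(v,m)}=[\Sigma^{-m}S_v]$. The index $(v,m)$ is real exactly when $v$ has no loop of degree $0$. All coefficients in $B_{I_0}$ are computed from
$$\langle(v,m),(w,l)\rangle=\delta_{vw}\delta_{ml}-\#\{a:v\to w\ :\ |a|=l-m\}.\tag{8}$$

## 4. The derived product as a star product

**Proposition 4.1.** *For $\phi:M\to\sigma N$, put $K_\phi=\ker\phi$ and $C_\phi=\sigma^{-1}\operatorname{coker}\phi$. Then*
$$u_M*u_N=q^{\beta(M,N)-\langle M,N\rangle}\sum_{\phi:M\to\sigma N}q^{\langle K_\phi,C_\phi\rangle}\,u_{K_\phi}u_{C_\phi}.\tag{9}$$

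*Proof.* Let $M=FX$ and $N=FY$. By (1), the prefactor in (2) is $q^{\beta(M,N)}/|\operatorname{Hom}(M,N)|$.

Fix $\phi$. By (T1) and (T2), the morphisms $f:X\to\Sigma Y$ with $Ff=\phi$ form a coset of size $|\operatorname{Ext}^1(M,N)|$. For each of them, the long exact sequence gives
$$0\to C_\phi\to FZ_f\to K_\phi\to0.\tag{10}$$
We claim that the classes of these sequences are equidistributed in $\operatorname{Ext}^1(K_\phi,C_\phi)$.

By (T1), there is $\iota:X'\to X$ such that $F\iota$ is the inclusion $K_\phi\to M$. Let $\pi:N\to C_\phi$ be the projection. We have $F(f\iota)=0$. Complete $\mathrm{id}_Y$ and $\iota$ to a morphism from the triangle of $f\iota$ to the triangle of $f$. Applying $F$ gives a morphism from $0\to N\to FZ_{f\iota}\to K_\phi\to0$ to (10), which is $\pi$ on the left and the identity on the right. So (10) has class $\pi_*e(f\iota)$.

If $g:X\to\Sigma Y$ has $Fg=0$, the analogous morphism of triangles gives $e(g\iota)=(F\iota)^*e(g)$. Hence
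$$\pi_*e((f+g)\iota)=\pi_*e(f\iota)+\pi_*(F\iota)^*e(g).$$
Since $\mathcal A$ is hereditary, the homomorphism $\pi_*(F\iota)^*:\operatorname{Ext}^1(M,N)\to\operatorname{Ext}^1(K_\phi,C_\phi)$ is surjective. Together with (T2), this proves the claim.

The average of $u_{E_\xi}$ over $\xi\in\operatorname{Ext}^1(K_\phi,C_\phi)$ is $q^{\langle K_\phi,C_\phi\rangle}u_{K_\phi}u_{C_\phi}$. Multiply by the size of the coset and by the prefactor, and sum over $\phi$. ∎

Filter $H$ by length of objects. The terms of (9) with $\phi\ne0$ have smaller length than $M\oplus N$. So the associated graded algebra of $(H,*)$ is $(H,\circ)$, where
$$a\circ b=q^{\beta(a,b)}ab.$$

Write $\Delta b=\sum b'\otimes b''$ with homogeneous factors. For $j\in I$, define a linear operator by
$$D_jb=q^{-\beta(\alpha_j,b)}\sum(p_j\mid b')\,b''\qquad(b\text{ homogeneous}).$$

**Lemma 4.2.** *We have $D_j1=0$, and*
$$p_i*b=p_i\circ b+D_{\sigma^{-1}i}\,b,\tag{11}$$
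$$D_j(p_i\circ b)=\delta_{ij}c_j\,b+\lambda_{ij}\,p_i\circ D_jb.\tag{12}$$

*Proof.* The number of maps $M\to\sigma N$ with given kernel $M'\subseteq M$ and given image $\sigma N'\subseteq\sigma N$ is $(u_{M/M'}\mid\sigma u_{N'})$. Therefore (9) can be written as
$$a*b=q^{\beta(a,b)-\langle a,b\rangle}\sum q^{\langle a',b''\rangle}(a''\mid\sigma b')\,a'b''.$$
Take $a=p_i$. The term $p_i\otimes1$ of $\Delta p_i$ contributes $p_i\circ b$. By (3), $\beta(\alpha_i,b)-\langle\alpha_i,b\rangle=-\beta(\sigma^{-1}\alpha_i,b)$. So the term $1\otimes p_i$ contributes $D_{\sigma^{-1}i}b$. This proves (11).

Put $d_jb=\sum(p_j\mid b')b''$. Since $p_j$ is orthogonal to decomposable elements, (6) gives
$$d_j(p_ib)=\delta_{ij}(p_j\mid p_j)\,b+q^{-\langle\alpha_i,\alpha_j\rangle}p_i\,d_jb.$$
Multiply this by $q^{\beta(\alpha_i,b)-\beta(\alpha_j,\alpha_i)-\beta(\alpha_j,b)}$. The left side becomes $D_j(p_i\circ b)$, and the first term on the right becomes $\delta_{ij}c_jb$. The second becomes $\lambda_{ij}\,p_i\circ D_jb$, because
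$$p_i\circ D_jb=q^{\beta(\alpha_i,b)-\beta(\alpha_i,\alpha_j)-\beta(\alpha_j,b)}p_i\,d_jb.\qquad∎$$

## 5. The associated graded algebra

The results of this section are essentially those of Sevenhant and Van den Bergh [SV]. We include proofs because we need them for general $\mathcal A$ and every subset $J$. The argument is a form of the usual Gabber–Kac argument.

For homogeneous $x,y$, put $(\operatorname{ad}x)y=xy-q^{-\langle x,y\rangle}yx$.

**Lemma 5.1.** *We have $(\alpha_i,\alpha_j)\le0$ if $i\ne j$, or if $i=j$ is imaginary. If $i$ is real, then $\langle\alpha_i,\alpha_i\rangle$ is positive and divides every $(\alpha_i,\alpha_j)$.*

*Proof.* Let $i\neq j$ and $z=(\operatorname{ad}p_i)p_j$. By (5) and (6),
$$0\le(z\mid z)=q^{-\langle\alpha_i,\alpha_j\rangle}\bigl(q^{-(\alpha_i,\alpha_j)}-1\bigr)(p_i\mid p_i)(p_j\mid p_j).$$
Thus $(\alpha_i,\alpha_j)\le0$. If $i\notin I_0$, then $\alpha_i$ is a sum of classes $\alpha_j$ with $j\in I_0$, so $(\alpha_i,\alpha_i)\le0$. The remaining assertions hold because, for simple $S$, all $\operatorname{Hom}$ and $\operatorname{Ext}^1$ groups with one argument $S$ are vector spaces over $\operatorname{End}S$. ∎

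**Proposition 5.2.** *The algebra $H_J$ is presented by generators $e_j\mapsto p_j$ ($j\in J$) and, for distinct $i,j\in J$, the relations*
$$(\operatorname{ad}e_i)e_j=0\ \text{ if }(\alpha_i,\alpha_j)=0,\qquad(\operatorname{ad}e_i)^{n_{ij}}e_j=0\ \text{ if $i$ is real}.$$

*Proof.* Give the free algebra the coproduct which makes each $e_j$ primitive and is multiplicative for (6). Let $x,y$ be homogeneous primitive elements of any bialgebra of this kind. Put $y_n=(\operatorname{ad}x)^ny$, $t=q^{-\langle x,x\rangle}$ and $s=q^{-(x,y)}$. Then
$$\Delta y_n=y_n\otimes1+\sum_{m=0}^n\binom nm_t\prod_{l=m}^{n-1}(1-st^l)\;x^{n-m}\otimes y_m.\tag{13}$$
Indeed, applying $\operatorname{ad}(\Delta x)$ gives the recursion $C_{n+1,m}=(1-st^{n+m})C_{n,m}+t^{n-m+1}C_{n,m-1}$ for the coefficients, and the displayed coefficients satisfy it.

By (13), the relators are primitive. Their images in $H$ are both primitive and decomposable, hence zero. So the algebra $U$ with the stated presentation inherits a coproduct and maps onto $H_J$, compatibly with coproducts.

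If the kernel is nonzero, a nonzero $K$-homogeneous element of minimal length in it is primitive. The $p_j$ are linearly independent, so it suffices to show that every primitive element of $U$ lies in the span of the $e_j$.

The algebra $U$ and its coproduct are graded by *content*, the multiset of letters in a word. Suppose that $z\ne0$ is primitive of content $\{i_1,\dots,i_m\}$ with $m\ge2$. Put $\gamma=\sum_l\alpha_{i_l}$.

Define $\partial_i a$ by requiring that $\partial_ia\otimes e_i$ be the component of $\Delta a$ whose right factor has content $\{i\}$. Then
$$\partial_i(ab)=a\,\partial_ib+q^{-\langle\alpha_i,b\rangle}(\partial_ia)\,b,\qquad\partial_iz=0.$$

*Step 1.* As a connected graded braided bialgebra, $U$ has an antipode $\mathsf S$. It negates primitive elements and satisfies $\mathsf S(ab)=q^{-\langle a,b\rangle}\mathsf S(b)\mathsf S(a)$. So $\mathsf S^2$ multiplies each word of our content by $q^{-\sum_{l<l'}(\alpha_{i_l},\alpha_{i_{l'}})}$. Since $\mathsf S^2z=z$,
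$$\sum_{l=1}^m(\alpha_{i_l},\gamma-\alpha_{i_l})=0.\tag{14}$$

*Step 2.* We show that $(\alpha_i,\gamma)\le0$ for each real $i\in J$. Put $t=q^{-\langle\alpha_i,\alpha_i\rangle}$. Let $V\subseteq U$ be the subalgebra generated by all $(\operatorname{ad}e_i)^ne_j$ with $j\ne i$ and $n\ge0$.

The operator $\operatorname{ad}e_i$ is a twisted derivation. It preserves $V$, and by the relations it is locally nilpotent on $V$. Since $e_iV\subseteq V+Ve_i$, we have $U=\sum_nVe_i^n$. By (13), $\partial_i$ kills $V$. Hence
$$\partial_i(ve_i^n)=(1+t+\dots+t^{n-1})\,ve_i^{n-1}\qquad(v\in V).$$
Write $z=\sum_{n\le N}v_ne_i^n$ with $v_N\neq0$. Then $\partial_i^Nz$ is a nonzero multiple of $v_N$. So $N=0$ and $z\in V$.

It follows that $(\operatorname{ad}e_i)^nz=0$ for some $n$. Apply (13) with $x=e_i$ and $y=z$, and take the component whose right factor has the content of $z$:
$$\prod_{l=0}^{n-1}\bigl(1-q^{-(\alpha_i,\gamma)}t^l\bigr)\;e_i^n\otimes z=0.$$
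We have $e_i^n\ne0$, since its image in $H$ is a nonempty positive combination of basis vectors. Therefore $(\alpha_i,\gamma)=-l\langle\alpha_i,\alpha_i\rangle\le0$ for some $l\geq 0$.

*Step 3.* By Step 2, a real letter contributes a strictly negative term to (14). By Lemma 5.1, an imaginary letter contributes a sum of nonpositive terms. So all letters are imaginary, and $(\alpha_{i_l},\alpha_{i_{l'}})=0$ for $l\ne l'$.

The letters therefore commute up to scalars in $U$, and $z$ is a nonzero multiple of $e_{i_1}\cdots e_{i_m}$. But $\partial_{i_1}\cdots\partial_{i_m}$ sends this word to a nonempty sum of powers of $q$. This contradicts $\partial_{i_m}z=0$. ∎

**Corollary 5.3.** *The algebra $(H_J,\circ)$ is presented by (R1) and (R2) with their right-hand sides replaced by zero.*

*Proof.* Twisting by a bicharacter rescales words and preserves homogeneous ideals, so it transports presentations. We have
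$$p_i\circ y-q^{\theta(\alpha_i,y)}y\circ p_i=q^{\beta(\alpha_i,y)}(\operatorname{ad}p_i)y.$$
Let $L$ and $R$ denote left and right $\circ$-multiplication by the $i$-th generator, and put $t=q^{-\langle\alpha_i,\alpha_i\rangle}$. By (4), the relator $(\operatorname{ad}e_i)^ne_j$ becomes a nonzero multiple of $\Pi(L,R)e_j$, where
$$\Pi(L,R)=\prod_{r=0}^{n-1}(L-\lambda_{ij}t^rR)=\sum_{r=0}^n(-\lambda_{ij})^rt^{r(r-1)/2}\binom nr_tL^{n-r}R^r.\qquad∎$$

## 6. Proof of Theorem 2.2

**The relations hold.** Fix $i\ne j$, and write $x=p_i$, $y=p_j$ and $t=q^{-\langle\alpha_i,\alpha_i\rangle}$. By (4), $\lambda_{ii}=\lambda_{i,\sigma^{-1}i}=t$.

By (12), $D_l$ kills every $\circ$-word not containing $p_l$. Since $\sigma$ acts freely on $I$, (11) gives $x^{*m}=x^{\circ m}$. Applying (11) and (12) from right to left gives
$$x^{*a}*y*x^{*b}=x^{\circ a}\circ y\circ x^{\circ b}+c_i\,\varepsilon_{a,b}\,x^{*(a+b-1)},\tag{15}$$
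where
$$\varepsilon_{a,b}=\begin{cases}1+t+\dots+t^{a-1},&j=\sigma^{-1}i,\\1+t+\dots+t^{b-1},&j=\sigma i,\\0,&\text{otherwise.}\end{cases}$$
Indeed, in the first case the only corrections are
$$D_j(x^{\circ r}\circ y\circ x^{\circ b})=c_it^rx^{\circ(r+b)}\qquad(0\le r<a).$$
In the second case the only correction is $D_i(x^{\circ b})=c_i(1+\dots+t^{b-1})x^{\circ(b-1)}$.

Substitute (15) into the left-hand side of (R1) or (R2). The leading terms cancel by Corollary 5.3. This proves (R1), and it proves (R2) when $j\ne\sigma^{\pm1}i$. It remains to treat two cases, with $i$ real and $n=n_{ij}$.

If $j=\sigma^{-1}i$, then $\lambda_{ij}=t$, so $\Pi(t,1)=0$. The coefficient of $c_i\,x^{*(n-1)}$ is
$$\frac{\Pi(1,1)-\Pi(t,1)}{1-t}=\prod_{r=2}^n(1-t^r).$$

If $j=\sigma i$, then (4) gives $\lambda_{ji}=t$ and $\lambda_{ij}\lambda_{ji}=t^{1-n}$. So $\lambda_{ij}=t^{-n}$ and $\Pi(1,t)=0$. The coefficient is
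$$\frac{\Pi(1,1)-\Pi(1,t)}{1-t}=\frac{\prod_{r=1}^n(1-t^{-r})}{1-t}=-t^{-1}\prod_{r=2}^n(1-t^{-r}).$$

We obtain a homomorphism $\Phi:B_J\to\mathcal H(\mathcal T)$.

**The relations suffice.** By (11) and (12), the image of $\Phi$ lies in $H_J$. Filter $B_J$ by giving $x_j$ the length of $\alpha_j$. Then $\Phi$ is a filtered map.

The right-hand side of each relation has lower filtration degree than the left. So Corollary 5.3 gives a surjective homomorphism $\rho:(H_J,\circ)\to\operatorname{gr}B_J$. The composite $\operatorname{gr}\Phi\circ\rho$ fixes the generators, so it is the identity of $H_J$. Hence $\operatorname{gr}\Phi:\operatorname{gr}B_J\to H_J$ is bijective. The filtrations are exhaustive and bounded below, so $\Phi:B_J\to H_J$ is bijective.

Finally, $H_I=H$. The element $p_i$ is orthogonal to $H_{I\setminus\{i\}}$, so it is not in the subalgebra of $\mathcal H(\mathcal T)$ generated by the other generators. ∎

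## 7. Consequences

### 7.1. When the simples generate

In [KYZ], the shifts of the spherical object generate the Hall algebra when the loop has nonzero degree. The next result gives the exact range of this property.

**Corollary 7.1.** *Let $Q$ be connected. The classes $[\Sigma^mS_v]$ generate $\mathcal H(\mathcal D_{nil}(Q))$ if and only if the underlying graph of $Q$ is a Dynkin diagram of type ADE, or a cycle (possibly a loop) of nonzero winding number.*

*Proof.* By Theorem 2.2, these classes generate if and only if $I=I_0$. Equivalently, the simples generate the Ringel–Hall algebra of nilpotent representations of $\widetilde Q$.

In the listed cases, the components of $\widetilde Q$ are Dynkin quivers or doubly infinite lines. The symmetric form is then positive definite, and $I=I_0$ by Lemma 5.1.

In all other cases, $\widetilde Q$ contains a Euclidean subquiver $E$, where we count a loop as Euclidean. To see this, note that each component of $\widetilde Q$ is the covering of $Q$ associated with the kernel of the winding number $\pi_1(Q)\to\mathbb Z$. There are three cases.

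* If the kernel is nontrivial, the component contains a cycle.
* If $Q$ is a non-Dynkin tree, the component is a copy of $Q$, which contains a Euclidean subgraph.
* Otherwise $\pi_1(Q)=\mathbb Z$ and $Q$ has a vertex of valency at least $3$. The component is a tree with infinitely many such vertices, so it contains some $\widetilde D_n$.

Representations of $E$ form a full subcategory closed under subobjects and quotients. Killing all other basis elements therefore gives a surjective homomorphism of Ringel–Hall algebras. But the Hall algebra of nilpotent representations of $E$ is not generated by simples. For quivers without loops, generation by simples holds only in finite type [S, §3.3]. For a loop, there are two isomorphism classes in dimension $2$ and only one word. ∎

In particular, for a cycle of any nonzero winding number, including $\pm1$, the Hall algebra is presented by the shifted simples and the relations (R2), with $n\le2$. For winding number $0$, further cuspidal generators are necessary, and $B_I$ gives the presentation.

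### 7.2. Reversing arrows

By (1), the Euler form of $\mathcal D_{fd}(Q)$ is $\chi(\alpha,\gamma)=\sum_{r\in\mathbb Z}(-1)^r\langle\alpha,\sigma^r\gamma\rangle$. It factors through $K/(1+\sigma)K$, and this group grades the derived Hall algebra by (9). Let $\mathcal H^{tw}(Q)$ be the algebra over $\mathbb Q(\sqrt q)$ with product $q^{\chi(a,b)/2}\,a*b$.

**Corollary 7.2.** *Let $Q'$ be obtained from $Q$ by reversing some arrows and negating their degrees. Then $\mathcal H^{tw}(Q)\cong\mathcal H^{tw}(Q')$. If $Q$ has one vertex, the untwisted Hall algebras of $\mathcal D_{fd}(Q)$ and $\mathcal D_{fd}(Q')$ are isomorphic over $\mathbb Q$.*

*Proof.* All our forms factor through dimension vectors, and in this proof we grade by dimension vectors. The quivers $\widetilde Q$ and $\widetilde{Q'}$ differ only in orientation, so they have the same symmetric form.

They also have the same numbers $\dim H_\gamma$, as observed by Kac. This follows from Burnside's lemma, since a linear automorphism and its contragredient have equally many fixed vectors.

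We have $\dim P_\gamma=\dim H_\gamma-\dim(H_J)_\gamma$, where $J$ consists of the indices of smaller total dimension. After twisting by $q^{\langle-,-\rangle/2}$, the relations of Proposition 5.2 involve only the symmetric form. By induction, the two quivers have the same numbers $\dim P_\gamma$. We can therefore identify their index sets, compatibly with $\sigma$ and with dimension vectors.

Twisting $B_I$ by $q^{\chi/2}$ preserves the shape of (R1) and (R2). It replaces $c_i$ by $q^{-\chi(\alpha_i,\alpha_i)/2}c_i$, and it replaces $\theta(\alpha,\gamma)$ by
$$\theta(\alpha,\gamma)+\frac{\chi(\alpha,\gamma)-\chi(\gamma,\alpha)}2=\frac12\sum_{r\ge1}(-1)^r(\alpha,\sigma^r\gamma)-\frac12\sum_{r\le0}(-1)^r(\alpha,\sigma^r\gamma).$$
This depends only on the symmetric form. After rescaling as in Remark 2.3, the two presentations coincide.

If $Q$ has one vertex, then $\chi$ factors through a group of rank one and is symmetric. So $\theta$ itself is given by the last formula, and no twist is needed. ∎

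For example, for $d\ge3$ the Hall algebras of a $d$-spherical and a $(2-d)$-spherical object are isomorphic.

### 7.3. Wedges of spheres

**Corollary 7.3.** *Let $\mathcal T$ be an idempotent complete algebraic triangulated $k$-category, classically generated by $G_1,\dots,G_s$. Suppose that $\bigoplus_{v,w,n}\mathcal T(G_v,\Sigma^nG_w)$ has a finite basis consisting of the identities and morphisms of positive odd degree. Let $Q$ have an arrow $v\to w$ of degree $1-n$ for each basis element $G_v\to\Sigma^nG_w$ with $n>0$. Then $\mathcal T\simeq\mathcal D_{nil}(Q)$, so Theorem 2.2 presents $\mathcal H(\mathcal T)$.*

*Proof.* We argue as in [KYZ, Thm. 2.1]. By [L, Thm. 7.6.0.6], $\mathcal T$ is the perfect derived category of a minimal strictly unital $A_\infty$-structure on these morphism spaces. For $p\ge2$, the value of $m_p$ on non-identity basis elements of degrees $n_1,\dots,n_p$ has degree $2+\sum(n_l-1)$. This is positive and even, so the value is zero. Hence the graded dimensions determine $\mathcal T$. By (1), the generators $S_v$ of $\mathcal D_{nil}(Q)$ have the same graded dimensions. ∎

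**Example 7.4.** Let $Q$ have one vertex and $g\geq1$ loops of degree $-1$. The graded endomorphism algebra of $S$ is then the cohomology of a wedge of $g$ two-spheres. By (7) and (8), the subalgebra generated by the $z_m=[\Sigma^{-m}S]$ has the defining relations
$$z_mz_l=q^{(-1)^{l-m}(g+1)}z_lz_m\qquad(l\ge m+2),$$
$$\sum_{r=0}^{g+1}(-1)^rq^{r(r+1)/2}\binom{g+1}r_q z_m^{g+1-r}z_{m-1}z_m^r=\frac{-q}{q-1}\prod_{r=2}^{g+1}(1-q^r)\;z_m^g,$$
$$\sum_{r=0}^{g+1}(-1)^rq^{-r(r+1)/2}\binom{g+1}r_{q^{-1}}z_m^{g+1-r}z_{m+1}z_m^r=\frac1{q-1}\prod_{r=2}^{g+1}(1-q^{-r})\;z_m^g.$$
For $g=1$, the second relation reads
$$z_m^2z_{m-1}-q(q+1)z_mz_{m-1}z_m+q^3z_{m-1}z_m^2=q(q+1)z_m,$$
and we recover [KYZ, Thm. 7.1(ii)]. For $g\ge2$ the whole algebra is larger. In the $K$-degree of $z_mz_{m-1}$ there are $1+|\mathbb P^{g-1}(k)|$ isomorphism classes and two independent words. So this degree alone contributes $q+\dots+q^{g-1}$ further generators.

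**Remark 7.5.** The October 2008 version of [KYZ] defines a $0$-spherical object by the algebra $k\times k$, and asserts in Theorem 7.1(iv) that its Hall algebra is commutative. That assertion needs correction. Here $Q$ consists of two isolated vertices, and at each vertex (R1) gives $z_mz_{m+1}-q^{-1}z_{m+1}z_m=(q-1)^{-1}$ and $z_mz_{m+2}=q\,z_{m+2}z_m$.
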